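# Singular continuous spectrum of the critical modulated-spring model at every phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of equal masses with spring constants $k_j=1+\cos[2\pi\sigma(j-1/2)+\theta]$. Its spectrum is proved to be purely singular continuous for every irrational $\sigma$ and every $\theta$. Earlier theorems leave out the reflection-symmetric chains, including the one studied numerically by Hiramoto and Kohmoto. The result extends to the whole bicritical line of the Harper model with next-nearest-neighbor hopping. In the rest of its isotropic critical region we determine the point spectrum at every phase, for all couplings if $\sigma$ is of bounded type and for almost all couplings otherwise.

## 1. Introduction

A quasiperiodic chain can have absolutely continuous, pure point or singular continuous spectrum. The corresponding states are called extended, localized and critical. At a critical point the Lyapunov exponent vanishes, but this does not exclude slowly decaying eigenvectors.

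The standard example is the self-dual Harper model [1]. Avila, Jitomirskaya and Marx [2] excluded its eigenvalues except at the countably many phases where the chain has a center of reflection. These phases were settled by Jitomirskaya [3], with a transformation special to that model.

The modulated spring (MS) model was studied by de Lange and Janssen [4] and by Janssen and Kohmoto [5]. Hiramoto and Kohmoto [6] related it to the Harper model with next-nearest-neighbor hopping [7,8]. From a numerical scaling analysis at $\sigma=(\sqrt5-1)/2$ and $\theta=0$, they concluded that the spectrum is purely singular continuous at the largest modulation, $\Delta=1$.

This conclusion was proved in [2] for almost every phase, and by Han [9] whenever $\theta/\pi\notin\sigma\mathbb Z+\mathbb Z$. Neither result includes $\theta=0$. Both treat the whole isotropic critical region of the electronic model, where the restriction cannot simply be dropped: for some couplings the zeros of the hopping produce eigenvalues [2, Proposition 5.1]. Recently Becker, Jitomirskaya and Krasovsky [10] bounded the Hausdorff dimension of the spectrum by $1/3$ on the bicritical line, which contains the MS model. That bound does not decide between point and continuous spectrum.

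Here we settle the remaining phases of the MS model. The model is defined in Sec. 2. In Sec. 3 we pass to the electronic model and reduce the problem to a symmetric chain. In Sec. 4 we show that an eigenvector would force uniform bounds on a Gram determinant at every continued-fraction scale. These bounds lead to a contradiction, for $\sigma$ of bounded type in Sec. 5 and for the other $\sigma$ in Sec. 6. The results are collected in Sec. 7. In particular, *the MS model at $\Delta=1$ has purely singular continuous spectrum for all irrational $\sigma$ and all $\theta$.*

## 2. The spring model

The normal modes satisfy
$$\omega^2u_j=k_j(u_j-u_{j-1})+k_{j+1}(u_j-u_{j+1}),\tag{2.1}$$
$$k_j=1+\Delta\cos[2\pi\sigma(j-1/2)+\theta].\tag{2.2}$$
Throughout, $\Delta=1$ and $\sigma$ is irrational. An eigenvector means a nonzero square-summable solution.

Write $e(x)=e^{2\pi ix}$, and let $\|x\|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. The continued-fraction approximants $p_n/q_n$ of $\sigma$ satisfy
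$$\frac1{2q_{n+1}}<|q_n\sigma-p_n|<\frac1{q_{n+1}},\qquad \|m\sigma\|_{\mathbb T}\ge|q_n\sigma-p_n|\quad(0<|m|<q_{n+1}).\tag{2.3}$$
We abbreviate $p=p_n$, $q=q_n$. Any $q$ consecutive multiples of $\sigma$ are $1/(2q)$-separated modulo 1, and they come within $2/q$ of every point.

We say that $\sigma$ is of bounded type if $q_{n+1}\le Dq_n$ for some integer $D$. In that case $\|m\sigma\|_{\mathbb T}\ge1/(2D|m|)$ for $m\neq0$.

All estimates below are for large $n$. Positive constants $C,c$ may depend on fixed parameters, but never on $n$. The sign $\asymp$ means equality up to such constants.

## 3. Electrons in a magnetic field and duality

Take the square lattice with flux $\sigma$ per plaquette, nearest-neighbor hoppings $t_a,t_b$ and diagonal hopping $t_c$. With $a=t_a/t_c$ and $b=t_b/t_c$, the Landau gauge gives [6,7]
$$(H_xu)_j=h(x+(j+\tfrac12)\sigma)u_{j+1}+h(x+(j-\tfrac12)\sigma)u_{j-1}+2b\cos[2\pi(x+j\sigma)]u_j,\tag{3.1}$$
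where $h(x)=a+2\cos2\pi x$. We label each bond by its midpoint $\nu$, so that its hopping is $h(x+\nu\sigma)$.

We work in the critical region $|a|,|b|\le2$. There
$$a=-2\cos2\pi\rho,\qquad h(x)=-4\sin\pi(x-\rho)\,\sin\pi(x+\rho)\tag{3.2}$$
with real $\rho$. The MS model is the case
$$a=2,\qquad b=-2\cos\pi\sigma,\qquad x=\theta/2\pi,\qquad \omega^2=2-E/2\tag{3.3}$$
of $H_xu=Eu$.

We shall assume one of the following conditions.

* **(A)** $\sigma$ is of bounded type.
* **(B)** $2\rho\equiv\kappa\sigma\pmod 1$ for some integer $\kappa$.
* **(C)** Along some subsequence, $q_{n+1}/q_n\to\infty$ and $\|2q_n\rho\|_{\mathbb T}\ge c$.

On the bicritical line $|a|=2$, and so for the MS model, (B) holds with $\kappa=0$.

There is no absolutely continuous spectrum at any phase [11]. Indeed, one can choose bonds tending to both $+\infty$ and $-\infty$ whose hoppings are summable. Deleting them is a trace-class perturbation, and it leaves a direct sum of finite matrices. Hence only eigenvectors need to be studied.

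Define the magnetic translations
$$(W_{k,m}u)_j=e\big(k[x+(j+m/2)\sigma]\big)u_{j+m}.$$
They obey
$$W_{k,m}W_{k',m'}=e\big(\sigma(mk'-km')/2\big)W_{k+k',m+m'},\tag{3.4}$$
and
$$H=a(W_{0,1}+W_{0,-1})+b(W_{1,0}+W_{-1,0})+\sum_{k,m=\pm1}W_{k,m}.\tag{3.5}$$
The dual model is obtained by exchanging $a$ and $b$. We mark its quantities by a hat. The Wronskian of two solutions,
$$\mathcal W(w,v)=h(x+(j+\tfrac12)\sigma)(w_jv_{j+1}-w_{j+1}v_j),$$
does not depend on $j$.

The following argument is that of [2,9], arranged to give information at the symmetric phases too. Suppose $H_xu=Eu$ and $\|u\|=1$. Put $f(y)=\sum_ju_je(jy)\in L^2(0,1)$ and
$$\psi_j(y)=e(jx)f(y+j\sigma),\qquad \psi'_j(y)=e(-jx)f(-y-j\sigma).\tag{3.6}$$
The map $u\mapsto\psi$ turns $W_{k,-m}$ at phase $x$ into $W_{m,k}$ at phase $y$. Thus $\hat H_y\psi=E\psi$ for almost every $y$. The same holds for $\psi'$, which comes from the eigenvector $(u_{-j})$ of $H_{-x}$. By ergodicity both solutions are nonzero for almost every $y$.

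Their Wronskian is invariant under $y\to y+\sigma$, so it is constant. Its quotient by $\hat h(y+\sigma/2)$ is integrable, whereas $1/\hat h$ is not. The constant is therefore zero, and
$$\psi(y)=\phi(y)\psi'(y),\qquad \phi(y+\sigma)=e(-2x)\phi(y).$$
So $\phi$ is an eigenfunction of the rotation. It is a multiple of $e(j_0y)$, where $j_0$ is the unique integer with $2x+j_0\sigma\in\mathbb Z$. Comparing Fourier coefficients in $f(y)=\phi(y)f(-y)$ gives
$$u_j=\pm u_{j_0-j}.\tag{3.7}$$

Suppose first that some hopping vanishes. The part of $u$ on either side of that bond is then zero or an eigenvector. It obeys (3.7) and lives on a half-line, so it has finite support. Hence *if a hopping vanishes, every eigenvector has finite support.*

It remains to exclude eigenvectors when no hopping vanishes. Shift the site labels by $j_0/2$, so that they run over $\mathbb L=\mathbb Z$ or $\mathbb L=\mathbb Z+\frac12$. The phase becomes $0$ or $\frac12$. The second case reduces to the first by $(a,b,E)\to(-a,-b,-E)$, which preserves (A)–(C). In Secs. 4–6 we therefore assume, for a contradiction, that
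$$H_0u=Eu,\quad \|u\|=1,\quad u_{-j}=\pm u_j,\quad h(\nu\sigma)\ne0\ \text{ for every bond }\nu.\tag{3.8}$$

## 4. Gram determinant

We measure solutions by a Gram determinant, as in subordinacy theory [12]. The idea of obtaining estimates at the phase scale $1/q$ from a square-integrable conjugacy goes back to Avila and Krikorian [13]. Here only one solution is available, it belongs to the dual model, and the transfer matrices have real poles.

### A. Definition

Allow $x$ to be complex. Let $R(i,j;x)$ be the solution in $j$, at energy $E$, with $R(i,i)=0$ and $R(i,i+1)=1/h(x+(i+\frac12)\sigma)$. For $j>i$ it is a trigonometric polynomial of degree at most $j-i-1$, divided by the product of the $j-i$ hoppings between $i$ and $j$. Thus it is holomorphic off the real axis and tends to zero as $\operatorname{Im}x\to\infty$.

For an interval $I$ of sites put
$$\Omega_I(x)=\big(R(i,j;x)\big)_{i<j,\ i,j\in I},\qquad \Phi_I(x)=\|\Omega_I(x)\|^2 .\tag{4.1}$$
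The function $\Phi_I$ increases with $I$. It satisfies $\Phi_{I+m}(x)=\Phi_I(x+m\sigma)$ and $\Phi_I(\bar x)=\Phi_I(x)$. The poles of $\Omega_I$, with multiplicity, are contained in the periodic multiset
$$Z_I=\{\pm\rho-\nu\sigma:\ \nu\text{ a bond of }I\}+\mathbb Z .$$

Two solutions satisfy $w_iv_j-w_jv_i=\mathcal W(w,v)R(i,j)$. Write $\|\cdot\|_I$ for the norm of $\ell^2(I)$. Lagrange's identity gives
$$|\mathcal W(w,v)|^2\,\Phi_I=\|w\|_I^2\,\min_{z\in\mathbb C}\|v-zw\|_I^2.\tag{4.2}$$
The minimum increases with $I$. Hence, for every solution $w$,
$$\|w\|_J^2\,\Phi_I\le\|w\|_I^2\,\Phi_J\qquad(I\subset J).\tag{4.3}$$

Now let $I$ and $I'$ overlap. Let $z,z'$ be the minimizers in (4.2), and let $d,d'$ be the minimal distances. Then $|z-z'|\,\|w\|_{I\cap I'}\le d+d'$. Using $z$ on the union gives
$$\Phi_{I\cup I'}\le8\left(\frac{\|w\|_{I\cup I'}}{\|w\|_{I\cap I'}}\right)^4(\Phi_I+\Phi_{I'}).\tag{4.4}$$

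### B. Dependence on the phase

A subscript $L$ will stand for the interval $\{1,\dots,L\}$. Fix $K$, let $2\le L\le Kq$, and define
$$M_L=\max_{\operatorname{Im}x=1/q}\Phi_L(x),\qquad B(x)=\prod_{\zeta\in Z_L\bmod1}\frac{\sin\pi(x-\zeta)}{\sin\pi(x-\zeta+2i/q)}.$$
In the half-plane $\operatorname{Im}x\ge-1/q$ the function $B\Omega_L$ is holomorphic and bounded. Also $|B|\le1$ there, with equality on the boundary. The maximum principle gives $|B|^2\Phi_L\le M_L$ in this half-plane.

For $|\operatorname{Im}x|\le1/q$,
$$|B(x)|^{-2}\le\prod_\zeta\Big(1+\frac{C}{q^2\operatorname{dist}(x,\zeta+\mathbb Z)^2}\Big).$$
The multiset $Z_L$ is a union of boundedly many $1/(2q)$-separated sets. So the product is bounded when $\operatorname{dist}(x,Z_L)\ge\delta/q$, for any fixed $\delta>0$. Therefore
$$\Phi_L(x)\le CM_L\quad\text{if }|\operatorname{Im}x|\le1/q,\ \operatorname{dist}(x,Z_L)\ge\delta/q.\tag{4.5}$$

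Let $M_L$ be attained at $x_*=y_*+i/q$, and put $g(t)=(|B|^2\Phi_L)(y_*+t/q)/M_L$. In the upper half-plane $\log g$ is subharmonic and nonpositive, and $g(i)\ge c$. The Poisson inequality gives $\int_{-3}^3\log(1/g)\,dt\le C$.

For any real $y$, choose $0\le m<q$ with $\|y+m\sigma-y_*\|_{\mathbb T}\le2/q$. Since $\Phi_{L+q}(x)\ge\Phi_L(x+m\sigma)$, we obtain
$$\int_{-1}^1\log^+\frac{M_L}{\Phi_{L+q}(y+t/q)}\,dt\le C\quad\text{for every real }y.\tag{4.6}$$
Estimates (4.5) and (4.6) hold for the dual model as well.

### C. Doubling in the dual model

We now use the solution $\psi$ of (3.6). By the ergodic theorem, $\|\psi(y)\|_I^2/|I|\to1$ in measure as $|I|\to\infty$, uniformly in the position of $I$.

Cover $\{1,\dots,(K+1)q\}$ by boundedly many subintervals $I_s$ of length $q$, each meeting its predecessor in at least $q/2$ sites. Repeated use of (4.4) gives
$$\hat\Phi_{(K+1)q}(y)\le C\sum_s\hat\Phi_{I_s}(y)$$
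outside a set of $y\in[0,1]$ of measure $o(1)$.

By (4.5), the right side is at most $C\hat M_q$ outside a set of measure $1/4$. By (4.6), the left side is at least $c\hat M_{Kq}$ outside another set of measure $1/4$. Some $y$ avoids all three sets, so
$$\hat M_{Kq}\le C\hat M_q.\tag{4.7}$$

### D. Return to the original model

For $\operatorname{Im}x>0$ and $m\ge1$, expand
$$R(j,j+m;x)=\sum_{k\ge1}\Gamma_{km}\,e\big(k[x+(j+m/2)\sigma]\big).$$
Consider the algebra of formal series in the $W_{k,m}$, with both indices bounded below and with the product (3.4). The definition of $R$ says that $\sum\Gamma_{km}W_{k,m}$ is a left inverse of $H-E$ in this algebra. By (3.5), $H-E$ is $W_{-1,-1}$ times a power series with constant term 1. It thus has a unique, two-sided inverse.

The linear map $W_{k,m}\mapsto W_{m,k}$ reverses products and sends $H$ to $\hat H$. Hence $\hat\Gamma_{km}=\Gamma_{mk}$, and
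$$G(K)=q\sum_{k,m\le Kq}|\Gamma_{km}|^2$$
is the same for both models.

To compare $G$ with $M$, we use the means
$$\mu_L(\eta)=\int_0^1\Phi_L(y+i\eta/q)\,dy=\sum_{m<L}(L-m)\sum_k|\Gamma_{km}|^2e^{-4\pi k\eta/q}.\tag{4.8}$$
This formula gives at once $G(K)\le CM_{(K+1)q}$.

For the converse, note that the mean of $\|B\Omega_L\|^2$ on horizontal lines decreases with the height. Comparing the heights $-1/q$ and $-1/(2q)$ gives $\mu_L(\frac12)\le C\mu_L(1)$. The terms with $k>K'q$ contribute at most $e^{-2\pi K'}\mu_L(\frac12)$ to $\mu_L(1)$. For $K'$ large, depending only on $K$, this is less than half of $\mu_L(1)$. Thus $\mu_L(\frac12)\le CG(K')$ for $L\le(K+1)q$.

Next, $\Phi_{L+q}\ge M_L$ at the $q$ points $x_*-m\sigma$, $0\le m<q$. The discs of radius $1/(4q)$ about these points are disjoint modulo 1. The sub-mean inequality on these discs gives $M_L\le C\mu_{L+q}(\frac12)$. Altogether,
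$$M_{Kq}\le CG(K')\le C\hat M_{(K'+1)q},\tag{4.9}$$
and the same holds with the two models exchanged.

By (4.9) and (4.7), $M_{Kq}\le C\hat M_q$ for every $K$. By the exchanged form of (4.9), $\hat M_q\le CM_{(K_0-1)q}$ for one fixed integer $K_0\ge2$. Put $S=M_{(K_0-1)q}$. Then (4.5) and (4.6) show that *the single number $S$ controls all intervals at the scale $q$:*
$$\Phi_I(x)\le CS\quad\text{if }|I|\le Kq,\ |\operatorname{Im}x|\le1/q,\ \operatorname{dist}(x,Z_I)\ge\delta/q,\tag{4.10}$$
$$\int_{-1}^1\log^+\frac S{\Phi_I(t/q)}\,dt\le C\quad\text{if }|I|\ge K_0q.\tag{4.11}$$

## 5. Scaling analysis for bounded type

We first introduce notation that applies to every $\sigma$. Let
$$I(K)=\{j\in\mathbb L:|j|\le Kq\},\qquad I=I(K_0).$$
For $J=I(K)$ with $K\ge K_0$, let $P_J$ be the monic polynomial whose zeros are the points of $qZ_J\cap[-2,2]$. It is even and has bounded degree. The function
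$$F_J(t)=S^{-1/2}P_J(t)\,\Omega_J(t/q)$$
is holomorphic for $|t|\le1$.

Apply (4.10) on a circle of radius between $\frac12$ and $1$ that stays away from the zeros of $P_J$. Apply (4.11) on the part of $[-r,r]$ away from these zeros. This gives, for each fixed $0<r\le\frac12$,
$$\max_{|t|\le1/2}\|F_J\|\le C,\qquad \max_{|t|\le r}|P_J|\,\|F_J\|\ge c.\tag{5.1}$$

Now assume (A). Pairing $F_I$ with a suitable unit vector gives a scalar function $g_n$ with $|g_n|\le C$ for $|t|<\frac12$ and $\max_{|t|\le1/4}|g_n|\ge c$. Holomorphic functions with these two bounds form a compact family. So there is a number $d$ such that none of them has more than $d$ zeros in $|t|\le\frac14$.

Choose $s$ such that $q_{n+s}\ge(K_0+4)q_n$ for all $n$. For $0\le i\le d$ put
$$m_i=q_{n+s+i},\qquad t_i=q(m_i\sigma-p_{n+s+i}).$$
Then $|t_i|\le\frac14$. By (A), the mutual distances of the $t_i$ are at least $c$. All the intervals $I+m_i$ lie in $J=I(K)$, where $K=K_0+D^{s+d}$.

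We next choose $n$ so that the phase $0$ is not too close to $Z_J$. Let
$$\delta(N)=\min_{|\nu|\le N}\|\rho-\nu\sigma\|_{\mathbb T},$$
where $\nu$ runs over bonds. This is positive by (3.8) and tends to zero. Hence $\delta(N+1)<\delta(N)$ for infinitely many $N$.

For such $N$, two different bonds with $|\nu|,|\nu'|\le N+1$ satisfy $\|(\nu-\nu')\sigma\|_{\mathbb T}\le2\delta(N)$. Thus $\delta(N)\ge c/N$. Taking $n$ with $Kq_n\le N<Kq_{n+1}$, we get $\operatorname{dist}(0,Z_J)\ge c/q$ for infinitely many $n$.

For these $n$, (4.10) gives $\Phi_J(0)\le CS$. The intervals $I+m_i$ lie in $j\ge4q$, so (4.3) gives
$$\Phi_I(t_i/q)=\Phi_{I+m_i}(0)\le\frac{\|u\|_{I+m_i}^2}{\|u\|_J^2}\,\Phi_J(0)=o(S).$$
Hence $g_n(t_i)\to0$. A subsequential limit of $g_n$ then has $d+1$ distinct zeros in $|t|\le\frac14$, which is impossible. Therefore *(3.8) cannot hold under (A).*

## 6. Scaling analysis for unbounded type

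Let $\sigma$ not be of bounded type, and assume (B) or (C). Pass to a subsequence with $q_{n+1}/q_n\to\infty$, which in case (C) is the one given there. We take further subsequences without comment. Then
$$\epsilon=q(q\sigma-p)\to0,$$
and a translation by $q$ sites shifts $t=qx$ by $\epsilon$.

As in Gordon's argument [14], we compare a solution on successive near-periods. No rate is assumed for $\epsilon\to0$, so the errors must be controlled by analyticity in $t$.

### A. Transfer matrix over a near-period

Describe a solution $w$ at a phase $x$ near $0$ by the coordinates
$$\Big(w_0,\ \tfrac12\big[h(x+\tfrac\sigma2)w_1-h(x-\tfrac\sigma2)w_{-1}\big]\Big)\quad\text{if }\mathbb L=\mathbb Z,$$
$$\Big(\tfrac12(w_{1/2}+w_{-1/2}),\ h(x)(w_{1/2}-w_{-1/2})\Big)\quad\text{if }\mathbb L=\mathbb Z+\tfrac12 .$$
In both cases the Wronskian is the determinant of the coordinates. The reflection $j\to-j$, $x\to-x$ acts on them by $\Sigma=\operatorname{diag}(1,-1)$.

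Let $T(t)$ map the coordinates of $w$, at phase $(t-\epsilon/2)/q$, to those of $(w_{j+q})$, at phase $(t+\epsilon/2)/q$. Reflection reverses translations, so
$$\det T=1,\qquad T(-t)=\Sigma T(t)^{-1}\Sigma.\tag{6.1}$$

The poles of $T$ come from the bonds $0\le\nu\le q$. By (3.8), bonds within a fixed distance of $0$ or $q$ give no pole in $|t|\le1$. Each other bond contributes at most one factor $1/h$. By (3.2), a zero of this hopping satisfies
$$2t/q\equiv\pm2\rho+(q-2\nu)\sigma\pmod1 .$$

In case (C), multiplication by $q$ gives $2t\equiv\pm2q\rho+O(\epsilon)$. Hence $|t|\ge c$.

In case (B), the right side is $m\sigma$ with $m=\pm\kappa+q-2\nu$. Apart from the end bonds just discussed, $|m|<q$. So $|t|<\frac14$ forces $m=0$ and $t=0$. This happens for at most one bond for each sign.

Thus in both cases there is a fixed $0<r\le1/24$ such that
$$t^2T(t)\text{ is holomorphic for }|t|<3r.\tag{6.2}$$

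Similarly, each $\tau\in qZ_{I(K)}$ satisfies $2\tau/q\equiv\pm2\rho-2\nu\sigma$. In case (C) this gives $|\tau|\ge c$. In case (B) the right side is $m\sigma$ with $|m|<q_{n+1}$, and $\tau\ne0$ by (3.8). In both cases, by (2.3), $|\tau|\ge|\epsilon|/2$.

For a fixed integer $l$, the same argument on a larger interval gives $|\tau-l\epsilon|\ge|\epsilon|/2$. Hence $|\tau-l\epsilon|\asymp|\tau|$, and
$$|P_J(l\epsilon)|\asymp|P_J(0)|>0\qquad(J=I(K)).\tag{6.3}$$

### B. A holomorphic basis

We use the matrix spectral factorization theorem [15] in the following form. A continuous positive definite matrix function on a circle equals $A^*A$ almost everywhere, where $A$ and $A^{-1}$ are bounded and holomorphic inside the circle. The factor $A$ is unique up to a constant unitary matrix on the left.

Let $Y(t):\mathbb C^2\to\ell^2(I)$ send given coordinates to $P_I(t)$ times the corresponding solution at phase $t/q$. It is holomorphic for $|t|\le1$. The matrix $Q=Y^*Y$ satisfies
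$$\det Q=S|P_I|^2\|F_I\|^2,\qquad Q(-t)=\Sigma Q(t)\Sigma .$$
Factor $Q=A^*A$ on a circle about $0$, of radius between $\frac14$ and $\frac12$, which avoids the zeros of $P_I$.

Uniqueness gives $A(-t)\Sigma=UA(t)$ with a constant unitary $U$. Setting $t=0$ shows that $U$ has eigenvalues $1$ and $-1$. After a constant unitary change of $A$, we therefore have
$$A(-t)=\pm\Sigma A(t)\Sigma.\tag{6.4}$$
The sign is $+$ for now, but either sign will do below.

The map $\Psi=YA^{-1}$ is an isometry on the circle, so $\|\Psi\|\le1$ inside. Consequently $\det Q\le|\det A|^2\le CS$ inside. By (5.1) and Harnack's inequality, $|\det A|^2\asymp S$ for $|t|\le\frac18$.

Multiply $A$ by the even function $(\det A(0)/\det A(t))^{1/2}$. Then $\det A$ is constant, and for $|t|\le\frac18$,
$$\|\Psi\|\le C,\qquad \det\Psi^*\Psi\ge c|P_I|^2\|F_I\|^2,\qquad \|\Psi(-t)\xi\|=\|\Psi(t)\Sigma\xi\|.\tag{6.5}$$
In this basis the transfer matrix is
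$$N(t)=A(t+\epsilon/2)\,T(t)\,A(t-\epsilon/2)^{-1}.$$

Let $J=I(K_0+1)$. We may assume that $P_I$ and $P_J$ converge, and that $g_n$ of Sec. 5 converges to a nonzero function. Choose a circle about $0$, of radius between $r$ and $2r$, which avoids the zeros of these limits.

For $t$ on this circle, (4.10) and (6.5) show that $\Phi_J\le C\Phi_I$ and $\|\Psi\xi\|\asymp|\xi|$ at both points $t\pm\epsilon/2$. Let $w$ have the new coordinates $\xi$ at $t-\epsilon/2$. By (4.3),
$$|N(t)\xi|\asymp\|w\|_{I+q}\le\|w\|_J\le C\|w\|_I\asymp|\xi|.$$
By (6.2) and the maximum principle, *$t^2N(t)$ is bounded on $|t|\le r$, uniformly in $n$.*

### C. The scale $t\sim\epsilon$

By (6.1) and (6.4),
$$t^2N(t)=\begin{pmatrix}\alpha(t)&\beta(t)\\ \gamma(t)&\alpha(-t)\end{pmatrix},\qquad \alpha(t)\alpha(-t)-\beta(t)\gamma(t)=t^4,\tag{6.6}$$
with $\beta$ and $\gamma$ even. The Taylor coefficients of each fixed order are bounded, and
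$$\alpha_0^2=\beta_0\gamma_0,\qquad \alpha_1^2=2\alpha_0\alpha_2-\beta_0\gamma_2-\beta_2\gamma_0.$$
Exchanging the rows of $A$ if necessary, assume $|\gamma_0|\le|\beta_0|$. Then $|\alpha_0|\le|\beta_0|$ and $|\alpha_1|^2\le C|\beta_0|$.

We need the matrices $N_l=N((l+\frac12)\epsilon)$ for fixed integers $l$. If $\beta_0=O(\epsilon^2)$, every entry of (6.6) is $O(\epsilon^2)$ for $t=O(\epsilon)$. Each $N_l$ is then bounded.

Otherwise we may assume $|\beta_0|/\epsilon^2\to\infty$. Multiply $A$ on the left by
$$\begin{pmatrix}1&0\\ \alpha_1t/\beta_0&1\end{pmatrix}.$$
This preserves (6.4) and (6.6). It leaves $\beta$ unchanged and replaces $\alpha$ by $\alpha-(\alpha_1/\beta_0)(t-\epsilon/2)\beta$. Since $\alpha_1\epsilon/\beta_0\to0$, for $t=O(\epsilon)$ the new entries are
$$\alpha(t)=\alpha_*+O(\epsilon^2),\qquad \beta(t)=\beta_0(1+o(1)),\qquad\text{where }\alpha_*=\alpha_0+\alpha_1\epsilon/2.$$

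Put $\lambda=\epsilon^2$ if $\alpha_*=O(\epsilon^2)$, and $\lambda=\alpha_*$ if $|\alpha_*|/\epsilon^2\to\infty$. Multiply $A$ on the left by $\operatorname{diag}(\lambda/\beta_0,1)$. Now $\beta=\lambda(1+o(1))$, and $\gamma$ is determined by (6.6).

We conclude that, in a suitable basis, one of two alternatives holds for all fixed $l$:
$$N_l=\frac{\Lambda}{(l+\frac12)^2}\left[\begin{pmatrix}1&1\\1&1\end{pmatrix}+o(1)\right],\qquad|\Lambda|\to\infty,\tag{6.7}$$
$$\|N_l\|=\|N_l^{-1}\|\le C_l.\tag{6.8}$$
The changes of basis and their inverses are $O(\epsilon^{-2})$ on $|t|\le r$. We keep the notation $\Psi=YA^{-1}$. The symmetry in (6.5) still holds.

To pass from coordinates back to solutions, we need an interpolation estimate. For a sequence $X$ of holomorphic vector- or matrix-valued functions, put $[X]=\max_{|t|\le|\epsilon|}\|X\|$. Call $X$ *tame* if, for a fixed integer $d$,
$$0<\max_{|t|\le r}\|X\|\le|\epsilon|^{-d}[X].$$
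By Cauchy's estimates, $X(\epsilon z)/[X]$ then differs by $o(1)$, locally uniformly in $z$, from a polynomial of degree at most $d$ with bounded coefficients. Lagrange interpolation gives, for fixed integers $l$ and $l_0$,
$$\|X(l\epsilon)\|\le C_l[X],\qquad \max_{l_0<l\le l_0+d+1}\|X(l\epsilon)\|\ge c[X].\tag{6.9}$$

Apply Hadamard's three-circle theorem with radii $|\epsilon|$, $r/2$ and $r$. By (5.1) and (6.5), it shows that each $F_J$ and the original $\Psi$ are tame. The changes of basis cost only a power of $\epsilon$, so the new $\Psi$ is tame too.

For a solution $w$ at phase $0$, let $\xi_l$ be $A(l\epsilon)$ times the coordinates of $(w_{j+lq})$. By (6.3),
$$\xi_{l+1}=N_l\xi_l,\qquad \|w\|_{I+lq}\asymp\frac{\|\Psi(l\epsilon)\xi_l\|}{|P_I(0)|}.\tag{6.10}$$

### D. Exclusion of the eigenvector

Suppose first that (6.7) holds, and take $w=u$. Since $u$ is even or odd, (6.4) shows that $\xi_0$ lies on a coordinate axis. Write $\mathbf 1=(1,1)^T$. For each fixed $l\ge1$,
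$$\xi_l=\Lambda_l|\xi_0|(\mathbf 1+o(1)),\qquad|\Lambda_l|\to\infty .$$
The symmetry in (6.5) gives $[\Psi\mathbf 1]=[\Psi\Sigma\mathbf 1]$. Since $\mathbf 1$ and $\Sigma\mathbf 1$ form an orthogonal basis, $[\Psi\mathbf 1]\ge c[\Psi]$. In particular $\Psi\mathbf 1$ is tame.

By (6.9), for some fixed $l\ge1$,
$$\|\Psi(l\epsilon)\xi_l\|\ge c|\Lambda_l|\,|\xi_0|\,[\Psi]\ge c|\Lambda_l|\,\|\Psi(0)\xi_0\|.$$
Then (6.10) gives $\|u\|_{I+lq}/\|u\|_I\to\infty$. This is impossible, because $\|u\|=1$ and $\|u\|_I\to1$.

Suppose next that (6.8) holds. By (6.9) there is a fixed $l_1>K_0$ with $\|\Psi(l_1\epsilon)\|\ge c[\Psi]$. Choose a solution $v$ at phase $0$ whose vector $\xi_{l_1}$ realizes the norm of $\Psi(l_1\epsilon)$. After normalization, (6.8)–(6.10) give
$$\|v\|_{I+l_1q}=1,\qquad\|v\|_{I+lq}\le C_l\quad\text{for every fixed }l.$$

Let $J=I(K)$ with $K=K_0+l_1$, and apply (4.2) to $u$ and $v$. On $J$ the minimizing $z$ is bounded, and $\|u\|_{I+l_1q}\to0$. Hence
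$$|\mathcal W(u,v)|^2\,\Phi_J(0)\ge1-o(1).$$
For each fixed $l>K$, on the other hand,
$$|\mathcal W(u,v)|^2\,\Phi_{J+lq}(0)\le\|u\|_{J+lq}^2\|v\|_{J+lq}^2=o(1).$$
Since $\Phi_{J+lq}(0)=\Phi_J(l\epsilon/q)$, (6.3) gives $\|F_J(l\epsilon)\|=o(\|F_J(0)\|)$ for every fixed $l>K$. This contradicts (6.9) for the tame function $F_J$.

Together with Sec. 5, this shows that *(3.8) cannot hold under any of (A), (B) and (C).*

## 7. Spectrum and normal modes

By Secs. 3–6, under any of (A)–(C) every eigenvector has finite support. The equation just outside the support shows that the hopping vanishes at both ends. At most two hoppings can vanish, since $h$ has at most two zeros and $\sigma$ is irrational. We have proved the following.

*Let $\sigma$ be irrational and $|a|,|b|\le2$, and assume (A), (B) or (C). For every phase $x$, the spectrum of $H_x$ is purely singular continuous unless two hoppings vanish. If two vanish, the eigenvectors are exactly those of the finite block between them, and both remaining half-chains have purely singular continuous spectrum.*

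For $\sigma$ of bounded type this covers all couplings in the critical region. For any other $\sigma$, fix a subsequence with $q_{n+1}/q_n\to\infty$. Let $\mathcal E$ be the set of $\rho\in[0,1]$ for which $\|2q_n\rho\|_{\mathbb T}\to0$ along it. The integral $\int_{\mathcal E}e(2q_n\rho)\,d\rho$ tends to the measure of $\mathcal E$ by dominated convergence. It also tends to zero by the Riemann–Lebesgue lemma. So (C) holds for almost every $\rho$.

Two hoppings can vanish only for countably many $\rho$. Hence *for every irrational $\sigma$ and almost every $a\in[-2,2]$, the spectrum is purely singular continuous for all $|b|\le2$ and all phases.* We make no claim about the null set of couplings where (A)–(C) all fail.

On the bicritical line $|a|=2$, condition (B) always holds. There $h$ has only one zero, so at most one hopping vanishes. By (3.3), *the MS model (2.1) at $\Delta=1$ has purely singular continuous spectrum for every irrational $\sigma$ and every $\theta$.*

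Because no phase is omitted, the result also controls the periodic chains used in numerical work. Replace $\sigma$ by $p_n/q_n$, and let $u^{(n)}$ be any Bloch mode, at any phase $\theta_n$, with $\sum_{j=1}^{q_n}|u_j^{(n)}|^2=1$. Suppose that $\max_j|u^{(n)}_j|\ge c$ along a subsequence. Translate the maximum to $j=0$, which only changes $\theta_n$.

Along a further subsequence, the phases, the values $\omega^2\in[0,8]$ and all the amplitudes converge. The limit is nonzero, and it is square summable by Fatou's lemma. It would be an eigenvector of (2.1) at some phase, and there is none. Therefore *the largest amplitude, and with it the inverse participation ratio $\sum_{j=1}^{q_n}|u^{(n)}_j|^4$, tends to zero uniformly over all bands, wave numbers and phases.*

These results establish the spectral type. They give no rate for the last limit, and they do not determine the multifractal exponents estimated in [6].
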